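\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ff}{\frac{4}{5}}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\par\vspace{3mm}\noindent{\bf [Proof]}\qquad}
\newcommand{\prend}{\begin{flushright}{\bf Q.E.D.}\end{flushright}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]

\begin{document}
\title{Ising model, 3-state Potts model and the constant term of a
holomorphic vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of topological modular forms led Lin and Pei to conjecture that the
constant term of the character of a holomorphic vertex operator algebra (VOA)
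$V$ of central charge $24k$ is divisible by $12/\gcd(12,k)$.
We prove this for every $V$ which contains an Ising model $L(\hf,0)$ and a
3-state Potts model $L(\ff,0)\oplus L(\ff,3)$. The first forces divisibility by
$3$ and the second forces divisibility by $4$. A single $\Z_p$-parafermion
algebra, for a prime $p\equiv 11\pmod{12}$, forces both.
No unitarity is assumed. The conjecture for arbitrary $V$ remains open.
\end{abstract}

\section{Introduction}
In his work on automorphic products, Borcherds \cite{B} showed that the constant
term of $\theta_L/\Delta^k$ is divisible by $24$ for every even unimodular
lattice $L$ of rank $24k>0$. Hopkins \cite{Ho} connected this congruence with
topological modular forms. The function $\theta_L/\Delta^k$ is the character of
the lattice VOA $V_L$, so we may ask what survives for other holomorphic VOAs.

Let $V$ be a strongly rational holomorphic VOA of central charge $24k$.
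Its character and the constant term of the character are
$$ \ch V=\sum_{n\ge -k}(\dim V_{n+k})q^n, \qquad a(V)=\dim V_k . $$
The conjecture of Segal and Stolz--Teichner predicts that $V$ defines a
topological modular form. Following the work of Gaiotto and Johnson-Freyd
\cite{GJ} on the supersymmetric case, Lin and Pei \cite{LP} drew from it a
concrete statement. \\

\noindent
{\bf Conjecture}\qquad
{\it $a(V)$ is divisible by $12/\gcd(12,k)$.}\\

For $k=1$ this can be read off from the list of possible weight one Lie
algebras \cite{Sc,EMS1}. For larger $k$ there is no classification. The
divisibility is known for lattice VOAs, and it has been tested on tensor
products and orbifolds of the moonshine VOA $V^{\natural}$ and of the Conway
module \cite{LP,Lin,AKL}. Its supersymmetric form is used as a hypothesis in
\cite{Y}. All these verifications start from a classification or from an
explicit construction of $V$.

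Our purpose is to prove the conjecture from the presence of small sub VOAs,
whatever the rest of $V$ may be. We treat the primes $3$ and $2$ separately.
For the prime $3$, it is enough to compute the trace of a Virasoro element. \\

\noindent
{\bf Theorem A}\qquad
{\it Let $U$ be a strongly rational sub VOA of $V$ with central charge $c_U$,
and suppose that the lowest weights of all irreducible $U$-modules lie in
$\frac1N\Z$. Then $Nc_U\,a(V)\in 24\Z$.
In particular, if $V$ contains $L(\hf,0)$, then $3$ divides $a(V)$.}\\

For the Potts model, Theorem A only shows that $a(V)$ is even. To obtain the
factor $4$ we use the $\Z_3$-grading of its fusion rules, which gives the
automorphism of order $3$ found by Miyamoto \cite{M2}. The argument applies to
other simple currents. Write $h(M)$ for the lowest weight of an irreducible
module $M$. Given a simple current $J$, we call $M$ {\it neutral} if
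$h(J\times M)\equiv h(J)+h(M)\pmod{\Z}$. \\

\noindent
{\bf Theorem B}\qquad
{\it Let $p\equiv 3\pmod 4$ be a prime and let $U$ be a strongly rational sub
VOA of $V$. Assume that $U$ has a simple current $J$ of order $p$ with
$h(J)\in\frac1p\Z\setminus\Z$, and that every neutral irreducible $U$-module
is self-dual. Then $4$ divides $a(V)$.
In particular, this holds if $V$ contains $L(\ff,0)\oplus L(\ff,3)$.}\\

Combining the two theorems, we have the main result. \\

\noindent
{\bf Theorem C}\qquad
{\it The conjecture holds for $V$ in each of the following cases.\\
(1) $V$ contains $L(\hf,0)$ and $L(\ff,0)\oplus L(\ff,3)$.
They need not commute.\\
(2) $V$ contains the parafermion VOA $K(sl_2,p)$ for a prime
$p\equiv 11\pmod{12}$.\\
(3) $V$ contains $L(\hf,0)$ and $k$ is divisible by $4$.\\
(4) $V$ contains $L(\ff,0)\oplus L(\ff,3)$ and $k$ is divisible by $3$.\\
In cases (1) and (2), $a(V)$ is divisible by $12$.}\\

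We do not settle the conjecture in general. Our method says nothing about a VOA
with no sub VOA of these types, for example a hypothetical extremal VOA of
central charge $48$.

The proof of Theorem B is based on two known ideas. One is to pair a twisted
character with an Eisenstein series of weight $2$, as in the dimension formula
for orbifolds \cite{Mo,EMS2}. The other is that a theory containing a
parafermion algebra is self-dual under the corresponding orbifold \cite{LS,Vo}.
Self-duality turns the dimension formula into a congruence for $a(V)$ itself.
We carry this out with branching functions, so that we need neither twisted
modules nor any information on the commutant of $U$.

\section{Preliminary results}
A VOA is strongly rational if it is simple, self-dual, rational,
$C_2$-cofinite and of CFT type. Throughout this paper, $V$ is a strongly
rational holomorphic VOA of central charge $24k$ with Virasoro element $w$.
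We set $\ee(t)=e^{2\pi it}$ and $q=\ee(\tau)$. For a series $f$ in rational
powers of $q$, we denote the coefficient of $q^r$ by $f[r]$.

A sub VOA $U$ of $V$ has the same vacuum as $V$ and its own Virasoro element
$e\in V_2$. As usual we require $L(1)e=0$, which is automatic if $V_1=0$.
Then $w-e$ is a Virasoro element of central charge $24k-c_U$ which commutes with
$U$, and $L(n)=e_{n+1}$ on $U$ for $n\ge -1$. See \cite[Theorem 5.1]{FZ} and
\cite[Theorem 3.11.12]{LL}. If $U$ is strongly rational, then every weak
$U$-module is a direct sum of irreducible modules \cite{ABD}. This applies
to $V$.

For a homogeneous vector $u$, let $o(u)$ be its grade keeping operator, and
extend $o$ linearly. For a module $M$ over a VOA of central charge $c$, set
$$ Z_M(u,\tau)=\tr_M o(u)q^{L(0)-c/24}. $$
Zhu's second grading is given by the operator
$$ L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n). $$
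By the above, the operators $L[0]$ of $U$ and of $V$ agree on $U$.

\begin{thm}[\cite{Z}]
Let $U$ be strongly rational with irreducible modules $M^1,\dots,M^r$.
The functions $Z_{M^i}(u,\tau)$ are holomorphic on the upper half plane.
There is a representation $\rho$ of $SL_2(\Z)$ on $\C^r$ such that, whenever
$L[0]u=nu$, the vector $(Z_{M^i}(u,\tau))_i$ transforms with weight $n$
under $\rho$. In particular, there is a matrix $S$ with
$$ Z_{M^i}(u,-1/\tau)=\tau^n\sum_j S_{ij}Z_{M^j}(u,\tau). $$
\end{thm}

For $V$ itself, $\rho$ is a character of $SL_2(\Z)$ which is trivial on
$\tau\mapsto\tau+1$. Hence it is trivial. Thus, if $L[0]v=nv$, then
$Z_V(v,\tau)$ is a weakly holomorphic modular form of weight $n$ for $SL_2(\Z)$.

\begin{lmm}
If $f$ is a weakly holomorphic modular form of weight $2$ for $SL_2(\Z)$,
then $f[0]=0$.
\end{lmm}

\pr
The differential $f(\tau)d\tau$ descends to $X(1)$ and is holomorphic away from
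the cusp. Its residue at the cusp is $f[0]/2\pi i$, and this must vanish.
\prend

We also need the standard properties of simple currents. The modules of a
strongly rational VOA $U$ form a modular tensor category \cite{Hu}, and $S$ is
its normalized $S$-matrix up to sign \cite{DLN}. In particular, $S$ is symmetric
and invertible. Let $J$ be a simple current of odd order $p$. For an irreducible
module $M$, set
$$ Q(M)=h(J\times M)-h(J)-h(M)\pmod{\Z}. $$
Then $Q(M)\in\frac1p\Z/\Z$, and for irreducible modules $M,M'$ we have
\begin{equation}\label{sc}
Q(J\times M)=Q(M)+2h(J),\qquad
S_{J\times M,M'}=\ee(\epsilon Q(M'))S_{M,M'} .
\end{equation}
Here $\epsilon=\pm1$ is a fixed sign which depends only on conventions.
Its value will not matter.

\section{The trace of a Virasoro element}
The identity in the next lemma is the usual weight $2$ trace formula,
compare \cite{DM}.

\begin{lmm}
Let $e$ be the Virasoro element of a sub VOA $U$ of $V$. Then
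$$ \tr_{V_k}e_1=\frac{c_U}{24}\,a(V). $$
\end{lmm}

\pr
Since $L(1)e=0$ and $L(2)e=\frac{c_U}{2}\1$, we have
$L[0]e=2e-\frac{c_U}{12}\1$. Hence $v=e-\frac{c_U}{24}\1$ satisfies $L[0]v=2v$,
and $Z_V(v,\tau)$ has weight $2$. Its constant term is
$\tr_{V_k}e_1-\frac{c_U}{24}\dim V_k$, which vanishes by Lemma 2.1.
\prend

\noindent
{\bf Theorem A}\qquad
{\it Let $U$ be a strongly rational sub VOA of $V$ whose irreducible modules
have lowest weights in $\frac1N\Z$. Then $Nc_U\,a(V)\in24\Z$.
If $V$ contains $L(\hf,0)$, then $3$ divides $a(V)$.}

\pr
Since $V$ is a direct sum of irreducible $U$-modules, all eigenvalues of $e_1$
on $V_k$ lie in $\frac1N\Z$. So does their sum, and Lemma 3.1 gives the first
assertion. The lowest weights for $L(\hf,0)$ are $0,\hf,\frac1{16}$.
Taking $N=16$, we obtain $8a(V)\in24\Z$.
\prend

\section{Branching functions}
Let $U$ be a strongly rational sub VOA of $V$ with irreducible modules
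$M^1,\dots,M^r$. We decompose
$$ V=\bigoplus_i M^i\otimes N^i,\qquad N^i=\Hom_U(M^i,V). $$
The operator $f_1=L(0)-e_1$ commutes with $U$ and acts semisimply on $N^i$.
Set
$$ \chi_i(\tau)=Z_{M^i}(\1,\tau),\qquad
   B_i(\tau)=\tr_{N^i}q^{f_1-k+c_U/24}. $$
As $V$ is integrally graded, we have
\begin{equation}\label{exp}
\chi_i\in q^{h(M^i)-c_U/24}\,\Z[[q]],\qquad
B_i\in q^{-h(M^i)+c_U/24}\,\Z((q)).
\end{equation}
The coefficients of $\chi_i$ and $B_i$ are nonnegative, $\chi_i\ne0$, and
$\sum_i\chi_iB_i=\ch V$. Hence each $B_i$ converges on the upper half plane.

When the commutant of $U$ is regular, transformation laws of the following kind
are studied in \cite{KM}. The proof given here needs no such assumption. It
extends the argument used for two Ising models in
\cite[Proposition 2.5]{DJJR}.

\begin{lmm}
$B_i(-1/\tau)=\sum_j (S^{-1})_{ij}B_j(\tau)$.
\end{lmm}

\pr
For $u\in U$ we have $Z_V(u,\tau)=\sum_iZ_{M^i}(u,\tau)B_i(\tau)$.
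Let $u$ be an eigenvector of $L[0]$, and apply Theorem 2.1 to both $U$ and $V$.
We obtain
\begin{equation}\label{ind}
\sum_j Z_{M^j}(u,\tau)\Big(\sum_iS_{ij}B_i(-1/\tau)-B_j(\tau)\Big)=0 .
\end{equation}
By linearity, (\ref{ind}) holds for all $u\in U$.

The Zhu algebra of $U$ is the direct sum of the endomorphism algebras of the top
modules of $M^1,\dots,M^r$. So there are $u^1,\dots,u^r\in U$ such that
$$ Z_{M^j}(u^l,\tau)=q^{h(M^j)-c_U/24}\,(\delta_{jl}+O(q)). $$
This matrix is invertible when $\operatorname{Im}\tau$ is large. Hence the
brackets in (\ref{ind}) vanish there, and they vanish everywhere by analytic
continuation. Since $S$ is symmetric, the lemma follows.
\prend

\section{Simple currents of order $p$}
In this section, $p$ is an odd prime and $J$ is a simple current of $U$ of
order $p$ with $h(J)=\kappa/p$, where $\kappa$ is an integer prime to $p$.

By (\ref{sc}), every irreducible $U$-module is uniquely of the form
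$$ (x,X):=J^x\times X,\qquad x\in\Z_p,\quad X\ \mbox{neutral}. $$
The same formulas give
\begin{equation}\label{fac}
h(x,X)\equiv h(X)+\frac{\kappa x^2}{p}\pmod{\Z},\qquad
S_{(x,X),(y,Y)}=\ee\Big(\frac{2\epsilon\kappa xy}{p}\Big)S_{X,Y}.
\end{equation}
For $x,y\in\Z_p$, we define
$$ F_{x,y}(\tau)=\sum_{X\ {\rm neutral}}\chi_{(x,X)}(\tau)B_{(y,X)}(\tau). $$
Then $\ch V=\sum_xF_{x,x}$. If $U$ is the Potts model, the three functions
$F_{x,x}$ are the characters of the eigenspaces of the automorphism of order $3$
in \cite{M2}.

\begin{lmm}
We have $F_{x,y}\in q^{\kappa(x^2-y^2)/p}\,\Z((q))$ and
\begin{equation}\label{weil}
F_{x,y}(-1/\tau)=\frac1p\sum_{x',y'\in\Z_p}
\ee\Big(\frac{2\epsilon\kappa(xx'-yy')}{p}\Big)F_{x',y'}(\tau).
\end{equation}
Moreover, $F_{x,y}=F_{-x,-y}$.
\end{lmm}

\pr
The first assertion follows from (\ref{exp}) and (\ref{fac}).
By (\ref{fac}), we can write $S=W\otimes S'$, where
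$$ W_{xy}=p^{-1/2}\ee(2\epsilon\kappa xy/p),\qquad S'_{XY}=p^{1/2}S_{X,Y}. $$
The matrix $W$ has inverse $\overline W$, and $S'$ is symmetric and invertible.
Under $\tau\mapsto-1/\tau$, the characters transform by $W\otimes S'$.
By Lemma 4.1, the branching functions transform by
$\overline W\otimes S'^{-1}$. In the sum over $X$ the factors $S'$ and
$S'^{-1}$ cancel, which gives (\ref{weil}).
Applying (\ref{weil}) twice, we obtain the last assertion.
\prend

We will use the two series
$$ F=(p-1)F_{0,0}-\sum_{x\ne0}F_{x,x},\qquad G=\sum_{x\ne y}F_{x,y}. $$

\begin{lmm}
$F$ is invariant under $\Gamma_0(p)$, and $F(-1/\tau)=G(\tau)$. We have
$F\in2\Z((q))$ and $G\in2\Z((q^{1/p}))$.
\end{lmm}

\pr
For $m,n\in\Z_p$, set
$$ Z_{m,n}=\sum_{x-y=m}\ee\Big(\frac{\kappa n(x+y)}{p}\Big)F_{x,y}. $$
By Lemma 5.1, we have $Z_{m,n}=Z_{-m,-n}$ and
$Z_{m,n}(\tau+1)=Z_{m,m+n}(\tau)$. We next substitute
$$ 2(xx'-yy')=(x+y)(x'-y')+(x-y)(x'+y') $$
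in (\ref{weil}) and sum over $x+y$. This gives
$$ Z_{m,n}(-1/\tau)=Z_{-\epsilon n,\,\epsilon m}(\tau)=Z_{n,-m}(\tau). $$
Therefore $Z_{m,n}(\gamma\tau)=Z_{(m,n)\gamma}(\tau)$ for all
$\gamma\in SL_2(\Z)$. Since
$$ F=\sum_{n\ne0}Z_{0,n},\qquad G=\sum_{m\ne0}Z_{m,0}, $$
the first two assertions follow.

The involution $(x,y)\mapsto(-x,-y)$ fixes only $(0,0)$, and it preserves the
functions $F_{x,y}$. As $p-1$ is even, all coefficients of $F$ and $G$ are even.
\prend

\begin{lmm}
$(p-1)(F[0]-G[0])\equiv0\pmod{48}$.
\end{lmm}

\pr
Let $E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n$, and set
$$ E(\tau)=\frac{pE_2(p\tau)-E_2(\tau)}{24}
   =\frac{p-1}{24}+\sum_{n\ge1}s(n)q^n,\qquad
   s(n)=\sum_{d\mid n,\ p\nmid d}d. $$
This is a modular form of weight $2$ for $\Gamma_0(p)$, and
$\tau^{-2}E(-1/\tau)=-\frac1pE(\tau/p)$.
By Lemma 5.2, the trace of $FE$ from $\Gamma_0(p)$ to $SL_2(\Z)$ is
$$ F(\tau)E(\tau)-\frac1p\sum_{r=0}^{p-1}G(\tau+r)E\Big(\frac{\tau+r}{p}\Big). $$
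It is a weakly holomorphic modular form of weight $2$, so its constant term
vanishes by Lemma 2.1. That is,
$$ \frac{p-1}{24}\,(F[0]-G[0])=\sum_{n\ge1}s(n)\big(G[-n/p]-F[-n]\big). $$
The right hand side is a finite sum of even integers by Lemma 5.2.
\prend

So far we have not used self-duality. It enters now, to identify $G[0]$. \\

\noindent
{\bf Theorem B}\qquad
{\it Assume that $p\equiv3\pmod4$ and that every neutral irreducible $U$-module
is self-dual. Then $4$ divides $a(V)$. In particular, this holds if $V$
contains $L(\ff,0)\oplus L(\ff,3)$.}

\pr
Set $b=\sum_{x\ne0}F_{x,x}[0]$. This is an even integer by Lemma 5.1.
Since $a(V)=F_{0,0}[0]+b$, we have
$$ F[0]=(p-1)a(V)-pb. $$
By Lemma 5.1, $F_{x,y}$ can have a constant term only if $x=\pm y$. Hence
$$ G[0]=\sum_{y\ne0}F_{-y,y}[0]. $$
For a neutral module $X$, the dual of $(y,X)$ is $(-y,X)$ by our assumption.
Dual modules have the same character, so $F_{-y,y}=F_{y,y}$ and $G[0]=b$.
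Lemma 5.3 now reads
$$ (p-1)^2a(V)\equiv(p^2-1)b\pmod{48}. $$
The right hand side is divisible by $16$, since $8$ divides $p^2-1$ and $b$ is
even. As $p\equiv3\pmod4$, the number $(p-1)^2$ is $4$ times an odd integer.
Therefore $4$ divides $a(V)$.

It remains to check the hypotheses for the Potts model
$W(0)=L(\ff,0)\oplus L(\ff,3)$. It is strongly rational, and its irreducible
modules are
$$ W(0),\quad W(\tfrac25),\quad W(\tfrac23,\pm),\quad W(\tfrac1{15},\pm), $$
labelled by their lowest weights \cite{KMY}. By the fusion rules in \cite{M2},
$J=W(\frac23,+)$ is a simple current of order $3$, and
$J\times W(\frac25)=W(\frac1{15},+)$. Since $\frac1{15}-\frac23-\frac25=-1$,
the two neutral modules are $W(0)$ and $W(\frac25)$. Each is determined by its
lowest weight, and so each is self-dual.
\prend

\section{Proof of Theorem C and examples}
\noindent
{\bf [Proof of Theorem C]}\qquad
In case (1), Theorems A and B show that $12$ divides $a(V)$. The number
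$12/\gcd(12,k)$ divides $3$ in case (3) and divides $4$ in case (4). So these
two cases follow from Theorem A and Theorem B, respectively.

For case (2), we recall the representation theory of $U=K(sl_2,p)$ from
\cite{ALY,DW}. This VOA is strongly rational with $c_U=2(p-1)/(p+2)$. For odd
$p$, its irreducible modules can be labelled as $M^l_m$, where $l$ is even,
$0\le l\le p$, and $m\in2\Z/2p\Z$. They satisfy
$$ h(M^l_m)\equiv\frac{l(l+2)}{4(p+2)}-\frac{m^2}{4p}\pmod{\Z}. $$
The dual of $M^l_m$ is $M^l_{-m}$, and $J=M^0_2$ is a simple current of order
$p$ with $J\times M^l_m=M^l_{m+2}$.

Thus $h(J)\equiv-1/p$ and $Q(M^l_m)\equiv-m/p$. The neutral modules are the
$M^l_0$, which are self-dual. Since $p\equiv3\pmod4$, Theorem B shows that $4$
divides $a(V)$. Theorem A with $N=p(p+2)$ gives $2p(p-1)a(V)\in24\Z$.
Since $p\equiv2\pmod3$, we conclude that $3$ divides $a(V)$.
\prend

We close with three examples, which show the range of the hypotheses.

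\medskip\noindent
{\bf Example 1.}\quad
The $3A$-algebra of \cite{SY} is generated by two Ising vectors and contains
$L(\ff,0)\oplus L(\ff,3)$. Hence $12$ divides $a(V)$ for every holomorphic VOA
$V$ of central charge $24k$ in which it embeds. For $k=2$, this says that
$\dim V_2$ is divisible by $12$.

\medskip\noindent
{\bf Example 2.}\quad
The modulus $12$ given by Theorems A and B together cannot be raised to the
modulus $24$ of the lattice case. There is a holomorphic VOA of central charge
$24$ whose weight one Lie algebra has type $F_{4,6}A_{2,2}$ \cite{LaL}.
It has $a(V)=60$. Its sub VOA $U=L_{sl_3}(2,0)$ contains
$K(sl_2,2)\cong L(\hf,0)$. Moreover, $U$ has a simple current of order $3$ and
lowest weight $\frac23$. The neutral modules are the vacuum module and the
module with the adjoint representation at the top, and both are self-dual.
So both theorems apply to this $V$.

\medskip\noindent
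{\bf Example 3.}\quad
The number $a(V)$ is not always divisible by $3$. Let $V$ be the orbifold of
$(V^{\natural})^{\otimes3}$ by the cyclic permutation of order $3$ \cite{EMS1}.
It has $k=3$. Let
$$ j_0=\ch V^{\natural}=q^{-1}+196884q+21493760q^2+\cdots. $$
The untwisted sector contributes $\frac13(j_0(\tau)^3+2j_0(3\tau))$ to $\ch V$.
Each twisted sector contributes the terms of $j_0(\tau/3)$ with integral
exponents, and so has no constant term. Hence
$a(V)=21493760\equiv2\pmod3$, which the conjecture allows for $k=3$.
By Theorem A, this VOA contains no Ising vector.

\begin{thebibliography}{EMS2}
\bibitem[ABD]{ABD} T.~Abe, G.~Buhl and C.~Dong, Rationality, regularity, and
$C_2$-cofiniteness, Trans. Amer. Math. Soc. 356 (2004).

\bibitem[AKL]{AKL} J.~Albert, J.~Kaidi and Y.-H.~Lin, Topological modularity of
Supermoonshine, arXiv:2210.14923.

\bibitem[ALY]{ALY} T.~Arakawa, C.~H.~Lam and H.~Yamada, Parafermion vertex
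operator algebras and $W$-algebras, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[B]{B} R.~E.~Borcherds, Automorphic forms on $O_{s+2,2}(\mathbb R)$ and
infinite products, Invent. Math. 120 (1995).

\bibitem[DJJR]{DJJR} C.~Dong, Z.~Jiang, N.~Jing and L.~Ren, Uniqueness of the
moonshine vertex operator algebra, arXiv:2612.27814.

\bibitem[DLN]{DLN} C.~Dong, X.~Lin and S.-H.~Ng, Congruence property in
conformal field theory, Algebra Number Theory 9 (2015).

\bibitem[DM]{DM} C.~Dong and G.~Mason, Holomorphic vertex operator algebras of
small central charge, Pacific J. Math. 213 (2004).

\bibitem[DW]{DW} C.~Dong and Q.~Wang, Quantum dimensions and fusion rules for
parafermion vertex operator algebras, Proc. Amer. Math. Soc. 144 (2016).

\bibitem[EMS1]{EMS1} J.~van Ekeren, S.~M\"oller and N.~R.~Scheithauer,
Construction and classification of holomorphic vertex operator algebras,
J. Reine Angew. Math. 759 (2020).

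\bibitem[EMS2]{EMS2} J.~van Ekeren, S.~M\"oller and N.~R.~Scheithauer,
Dimension formulae in genus zero and uniqueness of vertex operator algebras,
Int. Math. Res. Not. (2020).

\bibitem[FZ]{FZ} I.~B.~Frenkel and Y.~Zhu, Vertex operator algebras associated
to representations of affine and Virasoro algebras, Duke Math. J. 66 (1992).

\bibitem[GJ]{GJ} D.~Gaiotto and T.~Johnson-Freyd, Holomorphic SCFTs with small
index, Canad. J. Math. 74 (2022).

\bibitem[Ho]{Ho} M.~J.~Hopkins, Algebraic topology and modular forms,
Proceedings of the ICM, Beijing 2002, Vol.~I.

\bibitem[Hu]{Hu} Y.-Z.~Huang, Rigidity and modularity of vertex tensor
categories, Commun. Contemp. Math. 10 (2008).

\bibitem[KM]{KM} M.~Krauel and M.~Miyamoto, A modular invariance property of
multivariable trace functions for regular vertex operator algebras,
J. Algebra 444 (2015).

\bibitem[KMY]{KMY} M.~Kitazume, M.~Miyamoto and H.~Yamada, Ternary codes and
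vertex operator algebras, J. Algebra 223 (2000).

\bibitem[LaL]{LaL} C.~H.~Lam and X.~Lin, A holomorphic vertex operator algebra
of central charge 24 with weight one Lie algebra $F_{4,6}A_{2,2}$,
J. Pure Appl. Algebra 224 (2020).

\bibitem[LL]{LL} J.~Lepowsky and H.~Li, Introduction to Vertex Operator Algebras
and Their Representations, Birkh\"auser, 2004.

\bibitem[Lin]{Lin} Y.-H.~Lin, Topological modularity of Monstrous Moonshine,
arXiv:2207.14076.

\bibitem[LP]{LP} Y.-H.~Lin and D.~Pei, Holomorphic CFTs and topological modular
forms, Comm. Math. Phys. 401 (2023).

\bibitem[LS]{LS} Y.-H.~Lin and S.-H.~Shao, Duality defect of the Monster CFT,
J. Phys. A 54 (2021).

\bibitem[M]{M2} M.~Miyamoto, 3-State Potts model and automorphisms of vertex
operator algebras of order 3, J. Algebra 239 (2001).

\bibitem[Mo]{Mo} P.~S.~Montague, Orbifold constructions and the classification
of self-dual $c=24$ conformal field theories, Nuclear Phys. B 428 (1994).

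\bibitem[Sc]{Sc} A.~N.~Schellekens, Meromorphic $c=24$ conformal field theories,
Comm. Math. Phys. 153 (1993).

\bibitem[SY]{SY} S.~Sakuma and H.~Yamauchi, Vertex operator algebra with two
Miyamoto involutions generating $S_3$, J. Algebra 267 (2003).

\bibitem[Vo]{Vo} R.~Volpato, Monstrous parafermionic defects and other
non-invertible symmetries in chiral CFTs, arXiv:2609.03043.

\bibitem[Y]{Y} Y.~Yoshida, Topological modular forms constrain threshold states
in extremal $\mathcal N=1$ AdS$_3$ gravity, arXiv:2609.17359.

\bibitem[Z]{Z} Y.~Zhu, Modular invariance of characters of vertex operator
algebras, J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}

\end{document}
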